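\documentclass{amsart}
\usepackage{amssymb}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title[The largest degree of a conditioned tree]{Sharp comparison of ensembles for the largest degree of conditioned Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a critical Galton--Watson tree conditioned to have $n$ vertices, the largest outdegree is compared with the maximum of $n$ independent offspring variables, without any assumption on the tail of the offspring law. If the independent maximum reaches a level $H_n$ with high probability, the largest degree is proved to reach every level $L_n\le H_n$ such that $L_n=O(\sqrt n+H_n^{2/3})$. This condition cannot be weakened. In particular, conditioning can lower the maximum by a power of $n$, which settles in the negative the remaining half of a question of Janson. The optimal threshold is also found for subcritical trees, and for random allocations at or above the critical density. Finally, for critical trees, the two maxima are shown to have asymptotically the same distribution if and only if the offspring law is attracted to the normal law.
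\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Many random structures are made of independent pieces tied together by a single constraint, which fixes their total size. The degrees of a random tree with $n$ vertices add up to $n-1$, and the occupation numbers of a closed particle system add up to the number of particles. The largest piece, that is, the main hub of the tree or the most crowded site, is of special interest. It is tempting to estimate it by ignoring the constraint. This may give too small an answer, since the constraint can force some excess mass to gather in one place. It is much less clear that it can give too large an answer, when the imposed total is no smaller than the mean of the unconstrained one.

\smallskip

This paper determines exactly how large an error of this second kind can be. Let $\Delta_n$ be the largest outdegree of a critical Galton--Watson tree with $n$ vertices, and let $M_n$ be the maximum of $n$ independent copies of the offspring variable. Suppose that $M_n\ge H_n$ with high probability. We prove that $\Delta_n\ge L_n$ with high probability as soon as
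\[
L_n\le H_n\qquad\text{and}\qquad L_n=O\big(\sqrt n+H_n^{2/3}\big),
\]
whatever the offspring law. Whenever the second condition fails, we construct a law for which the conclusion is false. For instance, $M_n$ can exceed $n^{0.9}$ while $\Delta_n$ stays below $n^{0.61}$, but $\Delta_n$ cannot then stay below $n^{0.6}$. For subcritical trees the threshold is different, and it is identified as well. We also find all critical laws for which the constraint has asymptotically no effect on the maximum: they form the domain of attraction of the normal law.

The counterexamples rely on arithmetic relations between $n$ and the possible degrees, and they are obtained along subsequences of sizes. The positive results hold along every subsequence.

\smallskip

The comparison of $\Delta_n$ with $M_n$ is studied in Section 19 of Janson's survey \cite{Janson}, where earlier references can be found. It is proved there that, for critical laws with finite variance, the two distribution functions are asymptotically equal. In the domain of attraction of a stable law of index $\alpha\in(1,2)$, the limits differ but the orders of magnitude agree (\cite{Duquesne}, \cite{Janson}). Janson asks whether the orders always agree when the variance is infinite; see Problem 19.30 of \cite{Janson} and the surrounding discussion. Kortchemski and Richier \cite{KR} answered one half of the question, by showing that $\Delta_n$ can be of larger order than $M_n$ in the Cauchy case $\alpha=1$. That case is studied further in \cite{BS}. To our knowledge the other half, whether $\Delta_n$ can be of smaller order, has remained open.

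For subcritical laws with regularly varying probabilities, one vertex takes a positive fraction of all the edges (\cite{JS}, \cite{Kortchemski}, \cite{Stufler}; see \cite{AL} for particle systems). Much less is known without regularity. Example 19.37 of \cite{Janson} shows that a subcritical tree may have all its degrees $o(n)$ along a subsequence. For critical laws, Addario-Berry, Donderwinkel and Kortchemski \cite{ADK} prove that the width, hence $\Delta_n$, is $o(n)$ in probability, and that their bound on the width is optimal. Our results provide the optimal lower bounds on $\Delta_n$, in terms of $M_n$, at the same level of generality.

\smallskip

Our method belongs to the tradition of Khinchin \cite{Khinchin}: the variables are exponentially tilted so that the constraint holds on average, and its probability is then evaluated by a Local Limit Theorem. Here the Local Limit Theorem is false in general. The key point is that, for variables bounded by $L$, it can only fail by a factor $\exp(O(1+L^2/n))$. This is proved by extracting a smooth component from each summand, a classical device (see \cite{DM}). Building counterexamples from widely separated scales follows \cite{Janson} and \cite{ADK}. What is specific here is the use, at each scale, of two atoms whose ratio is close to an integer.

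Section \ref{sec2} collects the local estimates. Section \ref{sec3} presents the models and compares their truncated partition functions. The optimal threshold is established in Section \ref{sec4}, for general random allocations. Section \ref{sec5} deals with trees.

\section{Local limit estimates}\label{sec2}

A law on $\N=\{0,1,\dots\}$ is called \emph{aperiodic} if it charges $0$ and its support has greatest common divisor $1$. The letters $c$ and $C$ stand for positive constants which may change from line to line. The three results of this section are proved in the Appendix.

Let $\pi$ be an aperiodic law with finite support and mean $\bar\pi$, and let $R_N$ be the sum of $N$ independent variables with law $\pi$. The following bounds are classical.

\begin{lemma}\label{gauss}
There are constants $c,C$, depending only on $\pi$, such that for $N\ge1$, $x\in\Z$ and $z=x-N\bar\pi$,
\[
\P(R_N=x)\le CN^{-1/2}e^{-cz^2/N},
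\]
and, if $N\ge C$ and $|z|\le cN$,
\[
\P(R_N=x)\ge cN^{-1/2}e^{-Cz^2/N}.
\]
\end{lemma}

The next estimate applies to any law which contains a fixed fraction of $\pi$. The rest of the law is arbitrary and may depend on $N$.

\begin{theorem}\label{local}
Let $\kappa\in(0,1)$. There are constants $c,C$, depending only on $\pi$ and $\kappa$, with the following property. Assume that
\begin{enumerate}
\item $N\ge C$ and $\sqrt N\le L\le cN$,
\item $\eta$ is an integer random variable with values in $[0,L]$,
\item $\P(\eta=k)\ge\kappa\pi_k$ for all $k$.
\end{enumerate}
Let $W_N$ be the sum of $N$ independent copies of $\eta$, and put $B^2=N\E(\eta^2)+L^2$. If $x=\E(W_N)$ is an integer, then
\[
c\,e^{-CL^2/N}\,\frac{L}{B\sqrt N}\ \le\ \P(W_N=x)\ \le\ C\,\frac{L}{B\sqrt N}.
\]
\end{theorem}

From now on, $\xi$ denotes a random variable with law $p=(p_k)$ on $\N$, and
\[
q(h)=\P(\xi\ge h),\qquad V(h)=\E(\xi^2\,{\bf 1}_{\xi<h})\qquad(h>0).
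\]
If $\xi$ has a finite mean, dominated convergence gives
\begin{equation}\label{finitemean}
h\,q(h)\to0\quad\text{and}\quad V(h)/h\to0\qquad\text{as } h\to\infty.
\end{equation}
Recall (\cite{Feller}, XVII.5) that a non-degenerate $p$ lies in the domain of attraction of the normal law if and only if
\begin{equation}\label{DAN}
\lim_{h\to\infty}h^2q(h)/V(h)=0.
\end{equation}
In that case $V$ is slowly varying. Moreover the centered sum of $n$ copies of $\xi$, divided by some $b_n\to\infty$ with $b_n^2\asymp nV(b_n)$, converges to the standard normal law.

Write $\xi=g(U)$, where $U$ is uniform on $(0,1)$ and $g$ is nonincreasing. Gnedenko's Local Limit Theorem is not affected if the top quantiles of $\xi$ are removed.

\begin{prop}\label{trimmed}
Assume that $p$ is aperiodic, has mean $1$ and satisfies \eqref{DAN}. Fix $k,r\in\N$, and let $S'_{n,r}$ be the sum of $n-r$ independent variables distributed as $g(U)$ given $U>k/n$. Then
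\[
\lim_{n\to\infty}\ \sup_{x\in\Z}\Big|\sqrt{2\pi}\,b_n\,\P(S'_{n,r}=x)-e^{-(x-n)^2/(2b_n^2)}\Big|=0.
\]
\end{prop}

\section{Random allocations and conditioned trees}\label{sec3}

For $\nu>0$, let $\mathcal P_\nu$ be the set of aperiodic laws on $\N$ with mean $\nu$ and unbounded support. Let $\xi_1,\xi_2,\dots$ be independent with law $p$, and put
\[
S_n=\xi_1+\dots+\xi_n,\qquad M_n=\max(\xi_1,\dots,\xi_n).
\]
Note that $\P(M_n\ge H_n)\to1$ if and only if $nq(H_n)\to\infty$. By \eqref{finitemean}, this forces $H_n=o(n)$.

\subsection{The allocation model}
The random allocation of $m$ balls into $n$ boxes, or \emph{canonical ensemble}, is the vector $(\xi_1,\dots,\xi_n)$ conditioned on $S_n=m$. Its largest coordinate is denoted by $\Delta_n$. We fix $K\ge\nu$ and consider the range
\begin{equation}\label{range}
\nu n-1\le m\le Kn.
\end{equation}
For $p\in\mathcal P_\nu$ and large $n$, the conditioning event has positive probability throughout this range. When $p$ has no exponential moment, $\nu$ is the critical density of the model.

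\begin{rem}\label{weights}
The allocation depends only on $p_0,\dots,p_m$, and it does not change when these numbers are multiplied by a common factor.
\end{rem}

\subsection{The tree model}\label{subsec3.2}
Assume that $p$ has mean at most $1$ and that $p_0>0$. Let $T$ be a Galton--Watson tree with offspring law $p$, and $|T|$ its number of vertices. By the cycle lemma (see \cite{Janson}), the outdegrees of $T$ given $|T|=n$ are distributed, up to their order, as the allocation with $m=n-1$. So $\Delta_n$ is then the largest outdegree.

The function $\psi(u)=\log\E(e^{-u(\xi-1)})$ is a convex increasing bijection of $[0,\infty)$, with $0<\psi'(u)\le1$ for $u>0$. The fixed point equation for the generating function of $|T|$ reads $\E(e^{-\psi(u)|T|})=e^{-u}$. Differentiating twice gives, for $u>0$,
\begin{equation}\label{moments}
\E\big(|T|e^{-\psi(u)|T|}\big)=\frac{e^{-u}}{\psi'(u)},\qquad
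\E\big(|T|^2e^{-\psi(u)|T|}\big)=e^{-u}\,\frac{\psi'(u)+\psi''(u)}{\psi'(u)^3}.
\end{equation}

\subsection{Truncated partition functions}
Let $p\in\mathcal P_\nu$. For an integer $L$, put
\[
u_N(x)=\P(S_N=x,\ M_N<L),\qquad\text{so that}\qquad \P(\Delta_n<L)=\frac{u_n(m)}{\P(S_n=m)}.
\]
For $\theta\ge0$, let $Z(\theta)=\sum_{k<L}p_ke^{\theta k}$. Under $\P_\theta$, let $\eta$ have law $p_ke^{\theta k}/Z(\theta)$ on $\{0,\dots,L-1\}$, and let $W_N$ be the sum of $N$ independent copies of $\eta$. Then
\begin{equation}\label{tilt}
u_N(x)=Z(\theta)^Ne^{-\theta x}\,\P_\theta(W_N=x).
\end{equation}
The mean $\mu(\theta)=\E_\theta(\eta)=(\log Z)'(\theta)$ has derivative $\Var_\theta(\eta)$. It increases from $\nu_L=\E(\xi\mid\xi<L)\le\nu$ towards the largest possible value of $\eta$, which exceeds $K$ when $L$ is large.

The next proposition measures the effect of removing $j$ boxes and $t$ balls.

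\begin{prop}\label{ratio}
There are constants $c,C$, depending only on $p$ and $K$, with the following property. Let $C\le L\le cn$, $m\le Kn$, and let $j\ge1$ and $t$ be integers such that $2Kj\le t\le m-n\nu_L$. Define $\theta'\ge0$ by $\mu(\theta')=(m-t)/(n-j)$. Then
\[
u_{n-j}(m-t)\ \ge\ c\,\exp\Big(\frac{\theta't}{2}-\frac{CL^2}{n}\Big)\,u_n(m).
\]
\end{prop}

\begin{proof}
The assumptions give $j\le n/2$ and
\[
\nu_L\le\frac{m-t}{n-j}\le\frac mn\le K.
\]
So $\theta'$ exists, and $\theta'\le\theta$, where $\mu(\theta)=m/n$.

We first check that Theorem \ref{local} applies. Fix $k_0>2K$ in the support of $p$, so large that the law $\pi$ of $\xi$ given $\xi\le k_0$ is aperiodic, and let $L>k_0$. By Markov's inequality $\P_\theta(\eta\le2K)\ge1/2$, whence
\[
p_{k_0}e^{\theta k_0}\le Z(\theta)\le2e^{2K\theta}.
\]
This bounds $\theta$, and then $Z(\theta')\le Z(\theta)\le C$. Both tilted laws therefore dominate $\kappa\pi$, for some $\kappa>0$ depending only on $p$ and $K$.

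Use Theorem \ref{local} with $\max(L,\sqrt n)$ in place of $L$, once for $N=n-j$ and once for $N=n$. Since $\E_\theta(\eta^2)$ is nondecreasing in $\theta$, the quantity $B\sqrt N$ is smaller in the first case. Hence
\[
\P_{\theta'}(W_{n-j}=m-t)\ge c\,e^{-CL^2/n}\,\P_\theta(W_n=m).
\]
Now $\theta$ minimizes $s\mapsto Z(s)^ne^{-sm}$, so \eqref{tilt} gives $u_n(m)\le Z(\theta')^ne^{-\theta'm}\,\P_\theta(W_n=m)$. Using \eqref{tilt} once more,
\[
u_{n-j}(m-t)\ge c\,e^{-CL^2/n}\,Z(\theta')^{-j}e^{\theta't}\,u_n(m).
\]
Finally $\log Z(\theta')\le\log Z(0)+\theta'\mu(\theta')\le K\theta'$, and $Kj\le t/2$.
\end{proof}

\section{Comparison of ensembles for the largest box}\label{sec4}

Suppose that $\omega=nq(H)$ is large, and let $L\le H$. We begin with an informal computation, which explains the threshold and is not used in the proofs. If all boxes hold fewer than $L$ balls, they must take in at least about
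\begin{equation}\label{defD}
D=m+1-\nu n+H
\end{equation}
balls more than they would on average. Their variance being $O(L)$, this requires a tilt $\theta$ of order at least $D/(nL)$. By Proposition \ref{ratio}, creating $j$ boxes of size $H$ then multiplies the weight by roughly $(\omega e^{\theta H})^j/j!$, as long as $jH\le D$. The logarithm of the best gain is thus about $\min(e^{\theta H},\theta D)$, while the logarithm of the loss is at most of order $L^2/n$. Gain and loss balance when $L$ is of order
\begin{equation}\label{defLambda}
\Lambda=\sqrt n+\min\Big\{D^{2/3},\ \frac{x\sqrt n}{\log(2+x)}\Big\},\qquad\text{where}\quad x=\frac{DH}{n^{3/2}}.
\end{equation}

Fix now $\nu>0$, and integer sequences $(m_n)$, $(L_n)$, $(H_n)$ such that $m_n$ satisfies \eqref{range} and
\begin{equation}\label{levels}
L_n\to\infty,\qquad L_n\le H_n,\qquad H_n=o(n).
\end{equation}
Define $D_n$, $x_n$ and $\Lambda_n$ by \eqref{defD} and \eqref{defLambda}.

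\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item Assume that $L_n=O(\Lambda_n)$. Then for every $p\in\mathcal P_\nu$, and along every subsequence on which $nq(H_n)\to\infty$,
\[
\P(\Delta_n\ge L_n)\longrightarrow1.
\]
\item Assume that $\limsup L_n/\Lambda_n=\infty$. Then there exist $p\in\mathcal P_\nu$ and a subsequence along which $nq(H_n)\to\infty$ and
\[
\P(\Delta_n\ge L_n)\longrightarrow0.
\]
\end{enumerate}
\end{theorem}

The two parts are proved in the next two subsections. The index $n$ will mostly be omitted. With $y=L/\sqrt n$, one has
\begin{equation}\label{xy}
\frac{DH}{nL}=\frac xy\qquad\text{and}\qquad\frac{D^2}{nL}=y^2\,\frac{D^2}{L^3}.
\end{equation}

\subsection{Laws with arbitrary tails}
Part (1) follows from a non-asymptotic inequality.

\begin{prop}\label{bound}
Let $p\in\mathcal P_\nu$. There are constants $c,C$, depending only on $p$ and $K$, and for each $A>0$ a constant $L_A$, with the following property. If \eqref{range} holds, $L_A\le L\le\min(H,cn)$ and $\omega=nq(H)\ge32$, then
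\[
\P(\Delta_n<L)\le Ce^{CL^2/n}\Big[\exp\Big(-\frac\omega8\,e^{ADH/(nL)}\Big)+\frac1\omega\exp\Big(-\frac{AD^2}{nL}\Big)\Big].
\]
\end{prop}

\begin{proof}
We may assume that $L\ge2K$ and that $L$ is large enough for Proposition \ref{ratio}. Put $F=m-n\nu_L$ and $X=n\E(\xi\,{\bf 1}_{\xi\ge H})\ge\omega H$. Since
\[
\nu-\nu_L=\E\big((\xi-\nu_L){\bf 1}_{\xi\ge L}\big)\ge\tfrac12\,\E(\xi\,{\bf 1}_{\xi\ge L}),
\]
we have $F\ge m-\nu n+X/2\ge(m+1-\nu n)+X/4$. In particular,
\[
F\ge X/4\qquad\text{and}\qquad D\le F\le Kn.
\]
Let $I=[H,F/4]$ and $\omega'=n\P(\xi\in I)$. Markov's inequality gives $\omega'\ge\omega-4X/F\ge\omega/2$.

Next we bound the tilt from below. Put $\theta_*=16AD/(nL)$, so that $\theta_*L\le16AK$. For $\theta\le\theta_*$ one has $\mu'(\theta)\le\E_\theta(\eta^2)\le e^{16AK}V(L)/p_0$. Thus, by \eqref{finitemean}, if $L_A$ is large enough,
\begin{equation}\label{thetastar}
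\mu(\theta_*)-\nu_L\le\frac Dn\cdot\frac{16Ae^{16AK}}{p_0}\cdot\frac{V(L)}{L}\le\frac{F}{2n}.
\end{equation}
Let $j\ge1$ and $jH\le t\le F/2$. Then Proposition \ref{ratio} applies. Since $(m-t)/(n-j)\ge\nu_L+F/(2n)$, inequality \eqref{thetastar} shows that $\theta'\ge\theta_*$.

Let $(T_j)$ be the random walk started at $0$ whose steps are distributed as $\xi$ given $\xi\in I$. Let $J$ be the last index with $T_J\le F/2$. The steps lie in $[H,F/4]$, so
\[
1\le J\le n,\qquad T_j\ge jH,\qquad T_J\ge F/4.
\]
Consider the configurations in which $j$ coordinates belong to $I$ and all the others are smaller than $L$. These sets are disjoint for distinct $j$. Using $\binom nj\ge(n/j)^j$, we get
\begin{align}
\P(S_n=m)&\ge\E\Big[\sum_{j=1}^J\binom nj\Big(\frac{\omega'}{n}\Big)^ju_{n-j}(m-T_j)\Big]\notag\\
&\ge c\,e^{-CL^2/n}\,u_n(m)\ \E\Big[\sum_{j=1}^J\Big(\frac{\omega'}{j}\Big)^je^{\theta_*T_j/2}\Big].\label{insert}
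\end{align}
Put $\Omega=\omega'e^{\theta_*H/4}\ge16$. The $j$-th term of the last sum is at least $(\Omega/j)^je^{\theta_*T_j/4}$. For each path of the walk, one of two cases occurs.
\begin{itemize}
\item If $J\ge\Omega/e$, the term $j=\lfloor\Omega/e\rfloor$ is at least $e^j\ge e^{\Omega/4}\ge\exp\big(\frac\omega8e^{ADH/(nL)}\big)$.
\item If $J<\Omega/e$, then $(\Omega/J)^J\ge\Omega$, because $j\mapsto(\Omega/j)^j$ increases on $[1,\Omega/e]$. The term $j=J$ is thus at least $\Omega e^{\theta_*F/16}\ge\frac\omega2e^{AD^2/(nL)}$.
\end{itemize}
The expectation in \eqref{insert} is at least the smaller of these two bounds, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (1)]
By extracting subsequences, it is enough to treat the case where $y$ is bounded and the case where $y\to\infty$. In the first case, Proposition \ref{bound} gives $\P(\Delta_n<L)=O(1/\omega)$.

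In the second case, there is $C_1$ such that, for large $n$,
\[
L\le C_1D^{2/3}\qquad\text{and}\qquad y\le C_1x/\log(2+x).
\]
Take $A=\max(2C_1,CC_1^3)$, with $C$ as in Proposition \ref{bound}. By \eqref{xy},
\[
e^{ADH/(nL)}\ge(2+x)^2\ge\frac{y^2}{3C_1^2}\qquad\text{and}\qquad\frac{AD^2}{nL}\ge Cy^2.
\]
Therefore $\P(\Delta_n<L)\le C\exp\big(Cy^2-\omega y^2/(24C_1^2)\big)+C/\omega$, which tends to $0$.
\end{proof}

\subsection{Laws with two atoms at each scale}
To prove part (2), we add to a given law a frequent atom $\ell<L$ and a rare atom $h\ge H$. The value of $\ell$ is chosen so that the missing mass fits almost exactly into a whole number of boxes of size $\ell$. The value of $h$ is chosen so that any moderate number of boxes of size $h$ spoils this fit.

\begin{lemma}\label{step}
Assume that $\limsup L_n/\Lambda_n=\infty$. Let $\pi$ be an aperiodic law with finite support and mean $\bar\pi<\nu$, and let $\omega\ge1$ and $\varepsilon>0$. For infinitely many $n$, there exist integers $\ell\in[L_n/2,L_n)$ and $h\ge H_n$, and a number $w\in(0,\varepsilon)$, such that the law proportional to
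\begin{equation}\label{newlaw}
\pi+w\,\delta_\ell+\frac\omega n\,\delta_h
\end{equation}
has its mean in $[\nu-1/n,\nu)$ and satisfies $\P(\Delta_n\ge L_n)\le\varepsilon$.
\end{lemma}

\begin{proof}
Constants may here depend on $\pi$, $\nu$, $K$ and $\omega$. Put $\alpha=\nu-\bar\pi$. We work with large $n$ in a subsequence along which $y\to\infty$ and one of the following holds:
\[
\text{(a)}\quad D^2=o(L^3),\qquad\qquad\text{(b)}\quad x/\log(2+x)=o(y).
\]
Note that $\sqrt n\le L\le H\le D\le Kn$.

\smallskip
\emph{Choice of the scales.} Let $c_0=\alpha/(6\omega K)$. Put $h_0=\max(H,c_0D)$ in case (a), and $h_0=H$ in case (b). Then $L\le h_0\le D$ and $3\omega h_0\le\alpha n/2$. Define
\[
\gamma=\frac{Dh_0}{nL}\qquad\text{and}\qquad J=\Big(\frac{y^2}{1+\gamma}\Big)^{1/4}.
\]
In case (a), \eqref{xy} gives $\gamma=o(y^2)$. In case (b), $x\le y^2$ for large $n$, so $\gamma=x/y=o(\log y)$. In both cases $J\to\infty$ and $J=o(L)$.

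\smallskip
\emph{Choice of the atoms.} Let $G=m-n\bar\pi$, which is of order $n$, and $a_0=\lceil3G/(2L)\rceil$. Let $\ell$ be an integer nearest to $\bar\pi+G/a_0$, and put $\ell'=\ell-\bar\pi$. Since $a_0\asymp n/L\to\infty$, we have $\ell\sim2L/3$, and
\[
z_0=G-a_0\ell'\qquad\text{satisfies}\qquad|z_0|\le a_0/2\le\sqrt n.
\]
Choose an integer $h\in[h_0,3h_0]$ such that the fractional part of
\[
\rho=(h-\bar\pi)/\ell'
\]
lies in $[1/(4J),1/(2J)]$. This is possible, because $\rho$ moves by steps $1/\ell'\le1/(4J)$ over a range of length more than $2$. Finally, define $w$ by
\[
w(\ell-\nu)+\frac\omega n(h-\nu)=\alpha-\frac1n.
\]
Then $w\asymp1/L$, so $0<w<\varepsilon$. The normalized law has mean $\nu-n^{-1}(1+w+\omega/n)^{-1}$, as required.

\smallskip
\emph{Boxes of size $\ell$.} Put $\beta(a)=\binom naw^a$ and
\[
r(a)=\log\frac{\beta(a+1)}{\beta(a)}=\log\frac{(n-a)w}{a+1}.
\]
Both $a_0\ell'$ and $nw\ell'$ are of order $n$, and both equal $\alpha n+O(D)$. Also $a_0/n$ and $1/a_0$ are $O(D/n)$. Hence $r(a_0)=O(D/n)$. The function $r$ is decreasing, and $r(a-1)-r(a)\ge1/(a_0+1)$ for $1\le a\le a_0$. By summation, for every integer $s$ with $0\le a_0-s\le n$,
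\begin{equation}\label{beta}
\beta(a_0-s)\le\beta(a_0)\exp\Big(C|s|\frac Dn-c\,s_+^2\frac Ln\Big),\qquad s_+=\max(s,0).
\end{equation}

\smallskip
\emph{Boxes of size $h$.} Let $\mathcal W_j$ be the total weight, under the $n$-fold product of \eqref{newlaw}, of the configurations with sum $m$ and exactly $j$ coordinates equal to $h$. Since $\ell<L\le h$ and the support of $\pi$ lies below $\ell$,
\[
\P(\Delta_n\ge L)\le\sum_{j\ge1}\mathcal W_j/\mathcal W_0.
\]
Sorting configurations by the number $a$ of coordinates equal to $\ell$ gives
\[
\mathcal W_j\le\frac{\omega^j}{j!}\sum_a\beta(a)\,\P(R_{n-a-j}=m-a\ell-jh),
\]
with equality for $j=0$. Only terms with $a\ell+jh\le m$ contribute, and for them $n-a-j\ge n/2$. Write $a=a_0-s$ and $t=s-j\rho$. The required value of $R_{n-a-j}$ differs from its mean by
\[
G-a\ell'-j(h-\bar\pi)=z_0+t\ell'.
\]
By Lemma \ref{gauss}, its probability is at most $Cn^{-1/2}e^{-cy^2t^2}$. The same lemma, applied to the term $j=s=0$, gives $\mathcal W_0\ge c\,n^{-1/2}\beta(a_0)$.

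In \eqref{beta}, use $|s|\le j\rho+|t|$, $s_+^2\ge(j\rho)^2/2-t^2$ and $\rho\asymp h_0/L$. The exponent there is then at most
\[
Cj\gamma-c\,j^2\gamma\,h_0/D+C(1+t^2).
\]
As $y\to\infty$, the term $Ct^2$ is absorbed by $-cy^2t^2$. Summing over $t\in\Z-j\rho$, and writing $\|\cdot\|$ for the distance to $\Z$, we obtain
\begin{equation}\label{Wj}
\frac{\mathcal W_j}{\mathcal W_0}\le C\,\frac{\omega^j}{j!}\exp\Big(Cj\gamma-c\,j^2\gamma\,\frac{h_0}{D}-c\,y^2\|j\rho\|^2\Big).
\end{equation}

\smallskip
\emph{Summation.} For $1\le j\le J$, the choice of $h$ gives $\|j\rho\|\ge j/(4J)$. Since $y^2/J^2=(1+\gamma)J^2$, the exponent in \eqref{Wj} is at most $-j(1+\gamma)(cJ^2/16-C)$. The sum of these terms tends to $0$.

Consider now $j>J$. In case (a), $h_0\ge c_0D$, so the exponent is negative for large $n$, and the sum is at most $C\sum_{j>J}\omega^j/j!$, which tends to $0$. In case (b), the sum is at most $C\sum_{j>J}(e\,\omega\,e^{C\gamma}/J)^j$. This also tends to $0$, because $e^{C\gamma}=y^{o(1)}$ and $J=y^{1/2-o(1)}$.
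\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (2)]
Start from a non-degenerate Bernoulli law $\pi^{(0)}$ with mean less than $\nu$. For $i\ge1$, apply Lemma \ref{step} to $\pi^{(i-1)}$ with $\omega=i$ and $\varepsilon=2^{-i-1}$. This produces $n_i,\ell_i,h_i,w_i$ and a law $\pi^{(i)}$. Take $n_i$ so large that $i/n_i\le2^{-i-1}$, that $n_i$ exceeds the previous sizes, and that $\ell_i$ exceeds the support of $\pi^{(i-1)}$ and all $m_{n_k}$ with $k<i$.

The products $\kappa_i=\prod_{k>i}(1+w_k+k/n_k)^{-1}$ lie in $[1/e,1]$ and tend to $1$. So there is a law $p$ which equals $\kappa_i\pi^{(i)}$ on the support of $\pi^{(i)}$, for every $i$. It is aperiodic and has unbounded support, and its mean is $\nu$ by monotone convergence. Moreover $n_iq(H_{n_i})\ge n_ip_{h_i}\ge i/e$. By Remark \ref{weights}, the laws $p$ and $\pi^{(i)}$ define the same allocation for $n=n_i$. Hence $\P(\Delta_{n_i}\ge L_{n_i})\le2^{-i-1}$.
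\end{proof}

\section{Application to Galton--Watson trees}\label{sec5}

In this section $m=n-1$ and $\nu\le1$, so that $\Delta_n$ is the largest outdegree of the tree conditioned to have $n$ vertices.

\subsection{Order of magnitude of the largest degree}
For sequences satisfying \eqref{levels}, say that $(H_n)$ \emph{forces} $(L_n)$ if, for every $p\in\mathcal P_\nu$ and along every subsequence,
\[
\P(M_n\ge H_n)\to1\quad\Longrightarrow\quad\P(\Delta_n\ge L_n)\to1.
\]

\begin{cor}\label{trees}
(i) For critical trees $(\nu=1)$, $(H_n)$ forces $(L_n)$ if and only if
\[
L_n=O\big(\sqrt n+H_n^{2/3}\big).
\]
(ii) For subcritical trees $(0<\nu<1)$, $(H_n)$ forces $(L_n)$ if and only if
\[
L_n=O\Big(\sqrt n+\min\Big\{n^{2/3},\ \frac{H_n}{\log(2+H_n/\sqrt n)}\Big\}\Big).
\]
(iii) In both cases, $(H_n)$ forces itself if and only if $H_n=O(\sqrt n)$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, it suffices to evaluate $\Lambda$. If $\nu=1$, then $D=H$ and $D^{2/3}=x^{1/3}\sqrt n$. Since $x/\log(2+x)\ge cx^{1/3}$ for $x\ge1$, we get $\Lambda\asymp(1+x^{1/3})\sqrt n$, which is (i). If $\nu<1$, then $D\asymp n$ and $x\asymp H/\sqrt n$, which gives (ii). Both thresholds are $o(H_n)$ along any subsequence where $H_n/\sqrt n\to\infty$, and (iii) follows.
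\end{proof}

\begin{rem}
Part (iii) answers the question recalled in the introduction. There exist a critical law and levels $h(n)$ such that $n\P(\xi\ge h(n))\to\infty$ along all integers, and yet $\liminf\P(\Delta_n\ge h(n))=0$. Indeed, take $h(n)=H_n$ on the subsequence given by Theorem \ref{main}, and $h(n)=1$ elsewhere.
\end{rem}

On a power scale, the critical case has three regimes. If $M_n\ge n^a$ with high probability, then with high probability
\begin{itemize}
\item $\Delta_n\ge n^a$ if $0<a\le1/2$,
\item $\Delta_n\ge n^{1/2}$ if $1/2<a\le3/4$,
\item $\Delta_n\ge n^{2a/3}$ if $3/4<a<1$.
\end{itemize}
In the last two regimes, the bound remains true when multiplied by any constant. It fails for some offspring law when multiplied by any given sequence tending to infinity.

\subsection{Distribution of the largest degree}
We now determine when the conditioning can be ignored altogether.

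\begin{theorem}\label{iff}
For $p\in\mathcal P_1$, the following statements are equivalent.
\begin{enumerate}
\item The law $p$ lies in the domain of attraction of the normal law.
\item For every fixed $j$, the total variation distance between the $j$ largest outdegrees of the conditioned tree and the $j$ largest values among $\xi_1,\dots,\xi_n$ tends to $0$.
\item $\displaystyle\lim_{n\to\infty}\sup_{h>0}\big|\P(\Delta_n<h)-\P(M_n<h)\big|=0$.
\end{enumerate}
\end{theorem}

That (1) implies (2) extends the finite variance result of \cite{Janson}, by the same local limit method. The main point is that (3) implies (1). Its proof uses the generating function of trees with bounded degrees, which also appears in \cite{Bertoin} for unconditioned trees.

\begin{proof}
It is clear that (2) implies (3).

\smallskip
\emph{(1) implies (2).} Fix $k\in\N$, write $\xi_i=g(U_i)$, and mark the indices $i\le n$ such that $U_i\le k/n$. Let $r$ be the number of marked values and $t$ their sum. The law of the list of marked values given $S_n=n-1$ has density
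\[
\frac{\P(S'_{n,r}=n-1-t)}{\P(S_n=n-1)}
\]
with respect to its unconditioned law, the numerator being evaluated at the observed $r$ and $t$. Without conditioning, $r$ is tight. Also $t/b_n\to0$ in probability, since \eqref{DAN} gives $nq(\varepsilon b_n)\to0$ for every $\varepsilon>0$. Proposition \ref{trimmed}, applied to the numerator and (with $k=r=0$) to the denominator, shows that the density tends to $1$ in probability. Being nonnegative with mean $1$, it tends to $1$ in $L^1$.

When $r\ge j$, the marked values determine the $j$ largest ones. Since $r$ is asymptotically Poisson with mean $k$, letting $k\to\infty$ proves (2).

\smallskip
\emph{(3) implies (1).} Suppose that (3) holds and that \eqref{DAN} fails. The variance of $\xi$ is then infinite, and for some $C_1\ge4$ there are arbitrarily large $h_1$ with
\begin{equation}\label{bad}
V(h_1)\le C_1h_1^2\,q(h_1).
\end{equation}

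We first select convenient levels. If \eqref{bad} holds and $q(2h_1)>q(h_1)/2$, then
\[
V(2h_1)\le(C_1+4)h_1^2\,q(h_1)\le C_1(2h_1)^2q(2h_1),
\]
so $2h_1$ satisfies \eqref{bad} too. Each such doubling increases $h_1q(h_1)$, so by \eqref{finitemean} it cannot be repeated forever. We may thus assume that $q(2h_1)\le q(h_1)/2$. Put $h=h_1/2$ and $q=q(h)$. Since $q\le q(h_1)+V(h_1)/h^2\le(1+4C_1)q(h_1)$, we have found a sequence $h\to\infty$ along which
\begin{equation}\label{goodh}
V(h)\le Ch^2q,\qquad\P(2h\le\xi<4h)\ge cq,\qquad h^2q\to\infty.
\end{equation}
The last property holds because $V(h)\to\infty$.

The measures $\lambda_h(dx)=q^{-1}x^2\,\P(\xi/h\in dx)$ on $[0,\infty)$ satisfy $\lambda_h([0,x])\le C+x^2$. After extraction, $\lambda_h$ converges vaguely to a measure $\lambda$, and its restriction to $[0,1)$ converges to a measure $\bar\lambda$. By \eqref{goodh},
\begin{equation}\label{supports}
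\lambda([2,4])>0,\qquad\text{while $\bar\lambda$ is carried by $[0,1]$.}
\end{equation}
Let $\bar T$ and $\bar\psi$ be the tree and the function of Section \ref{subsec3.2} for the law of $\xi$ given $\xi<h$. The second derivatives of $\psi$ and $\bar\psi$ are variances of tilted laws whose means are at most $1$. Hence, locally uniformly in $v>0$,
\begin{equation}\label{second}
\frac{\psi''(v/h)}{h^2q}\to\int e^{-vx}\lambda(dx)>0,\qquad
\frac{\bar\psi''(v/h)}{h^2q}\to\int e^{-vx}\bar\lambda(dx).
\end{equation}
Since $\psi(0)=\psi'(0)=0$, two consequences follow by integration. First, there is $v_0>0$ such that $\psi(v_0/h)\ge4q$ for all large $h$. Second, $\psi'(v/2h)\ge chq$ and $\psi'(v/h)-\psi'(v/2h)\le Chq$, so that $\psi'(v/2h)\asymp\psi'(v/h)$. With \eqref{moments} and \eqref{second}, this gives, for $k=1,2$,
\begin{equation}\label{doubling}
\E\big(|T|^ke^{-\psi(v/2h)|T|}\big)\le C\,\E\big(|T|^ke^{-\psi(v/h)|T|}\big).
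\end{equation}
These bounds, and the limits below, are uniform for $v$ in compact subsets of $[v_0,\infty)$.

We now use (3). It implies that $\varepsilon_h=\sup_n|\P(\Delta_n<h)-(1-q)^n|$ tends to $0$, since each single term does. Comparing the probabilities of a given tree under the two offspring laws,
\[
\P(|\bar T|=n)=(1-q)^{-n}\,\P(|T|=n)\,\P(\Delta_n<h).
\]
For $q\le1/2$ and all $n$, it follows that
\[
\big|\P(|\bar T|=n)-\P(|T|=n)\big|\le\varepsilon_he^{2qn}\,\P(|T|=n).
\]
Let $v\ge v_0$ and $s=\psi(v/h)$. By convexity, $\psi(v/2h)\le s/2\le s-2q$. Multiply the last display by $n^ke^{-sn}$, sum over $n$ and use \eqref{doubling}, to get
\begin{equation}\label{samemoments}
\E\big(|\bar T|^ke^{-s|\bar T|}\big)\sim\E\big(|T|^ke^{-s|T|}\big),\qquad k=1,2.
\end{equation}
Define $\bar v$, as a function of $v$, by $\bar\psi(\bar v/h)=s$. Since $\psi\le\bar\psi\le\psi+2q$, we have $v/2\le\bar v\le v$. By \eqref{moments}, the case $k=1$ of \eqref{samemoments} says that
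\[
\frac{d\bar v}{dv}=\frac{\psi'(v/h)}{\bar\psi'(\bar v/h)}\longrightarrow1.
\]
After a further extraction, there is thus a constant $a$ such that $\bar v\to v-a$ for every $v\ge v_0$. The first derivatives are bounded by $1$ and $h^2q\to\infty$, so the case $k=2$ gives $\bar\psi''(\bar v/h)\sim\psi''(v/h)$. By \eqref{second},
\[
\int e^{-(v-a)x}\,\bar\lambda(dx)=\int e^{-vx}\,\lambda(dx)\qquad\text{for all }v\ge v_0.
\]
Uniqueness of Laplace transforms yields $\lambda(dx)=e^{ax}\bar\lambda(dx)$, which contradicts \eqref{supports}.
\end{proof}

\section{Appendix}\label{secA}

\noindent\emph{Proof of Lemma \ref{gauss}.}

\smallskip
The laws proportional to $\pi_ke^{\theta k}$, for $|\theta|\le1$, have a common finite support, and their variances are bounded away from $0$. By aperiodicity, their characteristic functions are bounded in modulus by $e^{-ct^2}$ on one period centered at $0$. The Local Limit Theorem therefore holds uniformly for these laws. If $|z|\le cN$, one of them has mean $x/N$. Denoting it by the subscript $\theta$,
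\[
\P(R_N=x)=e^{-NI(x/N)}\,\P_\theta(R_N=x),
\]
where $I$ is the Cram\'er transform of $\pi$. Here $I(x/N)\asymp(z/N)^2$, and $\P_\theta(R_N=x)\asymp N^{-1/2}$ for large $N$. This proves both bounds in this range. If $|z|>cN$, or if $N$ is bounded, the upper bound follows from Hoeffding's inequality, the factor $N^{-1/2}$ being absorbed by a change of constants. \qed

\bigskip
\noindent\emph{Proof of Theorem \ref{local}.}

\smallskip
By (3), each copy of $\eta$ can be drawn from $\pi$ with probability $\kappa$, and from some other law on $[0,L]$ otherwise. Let $N'$ be the number of copies drawn from $\pi$. Replace each of them by the constant $\bar\pi$, and let $Y$ be the resulting sum. It is a sum of $N$ independent, identically distributed variables with values in $[0,L]$. Its mean is $x$, and its variance is $\sigma^2=N\Var(\eta)-O(N)$.

Since $\P(\eta=0)\ge\kappa\pi_0$, the Cauchy--Schwarz inequality gives $\Var(\eta)\ge\kappa\pi_0\,\E(\eta^2)$. As $L^2\ge N$, it follows that $\sigma^2+L^2\asymp B^2$.

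By the Berry--Esseen theorem, if $\sigma>0$, the distribution function of $(Y-x)/\sigma$ is within $L/\sigma$ of the normal one. We deduce that
\begin{equation}\label{window}
\sup_a\P(a<Y\le a+L)\le C\,\frac LB\qquad\text{and}\qquad\P(|Y-x|\le20L)\ge c\,\frac LB.
\end{equation}
Indeed, the first probability is at most $\min(1,3L/\sigma)$. The second is at least $3/4$ if $\sigma\le10L$, by Chebyshev's inequality, and at least $9L/\sigma-2L/\sigma$ otherwise.

Given $N'$ and $Y$, the event $W_N=x$ requires that a sum of $N'$ independent variables of law $\pi$ take a given integer value, which exceeds its mean by $x-Y$. On the event $N'\ge\kappa N/2$, Lemma \ref{gauss} gives
\[
c\,N^{-1/2}e^{-CL^2/N}\,{\bf 1}_{|Y-x|\le20L}\ \le\ \P(W_N=x\mid N',Y)\ \le\ CN^{-1/2}e^{-c(Y-x)^2/N}.
\]
The complementary event has probability at most $e^{-cN}$. This is negligible with respect to both $L/B$ and $L/(B\sqrt N)$, because $B\le L\sqrt{N+1}$. Taking expectations, the lower bound follows from the second part of \eqref{window}. For the upper bound, cut the line into intervals of length $L\ge\sqrt N$ and use the first part. \qed

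\bigskip
\noindent\emph{Proof of Proposition \ref{trimmed}.}

\smallskip
One obtains $S'_{n,r}$ from $S_n$ by deleting the last $r$ terms and redrawing, from the conditioned law, the terms with $U_i\le k/n$. The number of terms involved is tight, and each of them is $o(b_n)$ in probability, since $M_n/b_n\to0$ in probability. So $(S'_{n,r}-n)/b_n$ converges to the standard normal law. By Fourier inversion and dominated convergence, it suffices to bound its characteristic function on $|t|\le\pi b_n$ by a fixed integrable function.

Let $\varphi$ be the characteristic function of $\xi$. For $u\neq0$,
\[
1-|\varphi(u)|^2\ge p_0\,\E(1-\cos u\xi)\ge c\,u^2V(1/|u|).
\]
Potter's bound (\cite{BGT}, Theorem 1.5.6) gives $V(b_n/|t|)\ge cV(b_n)/|t|$ for $1\le|t|\le\varepsilon b_n$, if $\varepsilon$ is small enough. Since $b_n^2\asymp nV(b_n)$, we obtain in this range
\[
|\varphi(t/b_n)|\le e^{-c|t|/n}.
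\]
By aperiodicity, and since $b_n=o(n)$, the inequality extends to $1\le|t|\le\pi b_n$, and its right-hand side stays bounded away from $0$ there. The characteristic function $\varphi_n$ of $g(U)$ given $U>k/n$ then satisfies
\[
|\varphi_n(t/b_n)|\le\frac{|\varphi(t/b_n)|+k/n}{1-k/n}\le\Big(1+\frac Cn\Big)e^{-c|t|/n}.
\]
Hence $|\varphi_n(t/b_n)|^{n-r}\le Ce^{-c|t|/2}$ for large $n$ and all $|t|\le\pi b_n$. \qed

\end{document}
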